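\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Nonlinear theory of random textures of $^3$He-A in aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orbital textures of $^3$He-A in aerogel are studied with the full orientational Ginzburg--Landau energy, without linearization. It is proved that the energy of any statistically homogeneous texture, counted from the ground state, is comparable with the mean square deviation of the texture from the linear response about its own local orientation. The accuracy is $\Lambda^2/\xi^2$, where $\xi$ is the Larkin--Imry--Ma length, $\Lambda=\ln(\xi/a)$ and $a$ is the correlation length of the disorder. This gives asymptotically exact laws, with error bounds, for the correlation function of $\bl$ in the orbital glass and for the NMR factor in compressed and stretched aerogel. They hold in all ground states and all low-lying metastable states, in ranges that are optimal up to a factor $\Lambda^2$. An upper bound on the anisotropy needed to align $\bl$ also follows.
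\end{abstract}

\section{}
Cooper pairs in $^3$He-A are described by the matrix
$$
A_{\mu j}=\frac{\Delta}{\sqrt2}\,\hat d_\mu(\hat m_j+i\hat n_j),\eqno(1)
$$
where $\hat{\mathbf d}$ is a direction in spin space and $\mathbf m$, $\mathbf n$, $\bl=\mathbf m\times\mathbf n$ form an orthonormal triad. The strands of aerogel exert random torques on $\bl$. Volovik \cite{V1,V2} argued that, by the mechanism of Larkin \cite{La} and of Imry and Ma \cite{IM}, these torques produce an orbital glass with a characteristic length $\xi\equiv\xi_{LIM}$. A small compression of the aerogel should align $\bl$ with the axis $\bw$ of the deformation, and a stretching should confine it to the plane normal to $\bw$. NMR distinguishes these states through the factor $Q=\frac32(\av{l_w^2}-\frac13)$ \cite{Dm}.

A quantitative description was proposed by Fomin \cite{F}, who linearized the equations of equilibrium about a uniform triad. He found $\av{\delta\bl^2}\sim r/\xi$ at $r\ll\xi$, and $1-Q\sim1/(p\xi)$ under compression, where $1/p$ is the length set by the global anisotropy. Surovtsev and Fomin \cite{SF} solved the linear equations completely and corrected the coefficients. To my knowledge these are the best available results. Both papers assume that the actual texture is close to the linear solution, and neither estimates the error.

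The assumption is not obvious. The energy is not convex, so a perturbative solution need not approximate the ground state. In the glass the reference orientation is itself chosen by the disorder. Moreover, the energy density is dominated by the shortest scale $a$. Its quadratic terms are of order $a^{-1}\xi^{-1}$ and its cubic terms are locally of order $a^{-1/2}\xi^{-3/2}$. Both greatly exceed the energy $\xi^{-2}$ that decides the large-scale structure. Finally, the gradient energy of $^3$He-A changes when the triad is rotated with space held fixed, so the response kernel itself varies with the unknown texture.

In this paper the nonlinear problem is treated directly. The main result is a two-sided estimate of the energy of an arbitrary texture (Theorems 1 and 3). With $\Lambda=\ln(\xi/a)$, it implies for all ground states and low-lying states that
$$
\av{\delta\bl^2}=c_0\,\frac r\xi\left[1+O\Big(\Lambda\sqrt{r/\xi}+\frac ar\Big)\right]\eqno(2)
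$$
in isotropic aerogel, after averaging over the directions of $\br$, and that
$$
1-\av{l_w^2}=\frac{c_1}{p\xi}\left[1+O\Big(\frac{\Lambda}{\sqrt{p\xi}}+pa\Big)\right]\eqno(3)
$$
in compressed aerogel. A similar law holds in stretched aerogel. The leading terms are those of the linear theory \cite{SF}. What is new is the energy estimate, the proof that these laws hold for the true nonlinear states, and the error bounds. The laws must fail at $r\gg\xi$ and at $p\xi\ll1$, since $|\bl|=1$. Their proved ranges are therefore optimal up to the factor $\Lambda^2$.

The rigorous forms of the Imry--Ma argument \cite{AW,DHP} go in the other direction: they limit order at large distances, in models with an internal symmetry. Closer in method are Crawford's subtraction of the linear response in the random-field XY model \cite{Cr} and the renormalized energy of Ignat, Otto, Ried and Tsatsoulis for the ripple in magnetic films \cite{IORT}. Two tools are borrowed from the theory of singular stochastic equations \cite{GIP}. These are a family of linear solutions with frozen coefficients, as in Otto and Weber \cite{OW}, and the nonlinear paraproduct of Furlan and Gubinelli \cite{FG}. All the estimates needed for them are proved below.

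\section{}
The orientational free energy is \cite{F}
$$
N(0)\Delta^2\int d^3r\left\{(\eta_{jl}+\kappa_{jl})\Delta_j\Delta_l^*+\xi_s^2\big(|\mathrm{rot}\,\vec\Delta|^2+3|\mathrm{div}\,\vec\Delta|^2\big)\right\},
$$
where $\vec\Delta=(\mathbf m+i\mathbf n)/\sqrt2$. The random anisotropy $\eta$ and the global anisotropy $\kappa$ are symmetric traceless tensors. In this section $\kappa=0$. We absorb $\xi_s^{-2}$ into $\eta$ and $\kappa$, and measure the energy density in units of $N(0)\Delta^2\xi_s^2/2$. The pair $\psi=(\mathbf m,\mathbf n)$ lies on a compact manifold $M\cong SO(3)$ in $\mathbb R^6$. Up to a divergence, the energy density is
$$
|\nabla\psi|^2+2(\mathrm{div}\,\mathbf m)^2+2(\mathrm{div}\,\mathbf n)^2+V(\br,\psi),\qquad V(\br,\phi)=-\bl(\phi)\cdot\eta(\br)\bl(\phi).\eqno(4)
$$

The field $\eta$ is obtained by smoothing an uncorrelated field $\eta^0$: $\eta(\bq)=\Omega(aq)\eta^0(\bq)$. The form factor $\Omega$ is smooth and even, $\Omega(0)=1$, and $\Omega(x)=0$ for $x\ge1$. The field $\eta^0$ may be either of the following:
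\begin{itemize}
\item isotropic Gaussian white noise;
\item the random cylinders of Ref.~\cite{F}, $\eta^0_{jl}=t_0\sum_s(3\hat a^s_j\hat a^s_l-\delta_{jl})\delta(\br-\br_s)$, with Poisson positions of concentration $n_c\ge a^{-3}$ and independent isotropic axes.
\end{itemize}
We normalize as in Ref.~\cite{SF}:
$$
\av{\eta^0_{xz}(\br)\eta^0_{xz}(0)}=K\delta(\br),\qquad \xi=2\pi/K,\qquad Ka\le1.
$$

A \emph{texture} is a random field $\psi(\br)\in M$ with $\av{|\nabla\psi|^2}<\infty$ such that the joint law of $(\eta^0,\psi)$ is translation invariant. It may depend on the disorder in any way. Its energy is the mean of (4),
$$
E=\av{\psi\cdot L\psi}+\av{V\circ\psi}.
$$
Here $L=-\nabla^2-2\nabla\mathrm{div}$ acts on $\mathbf m$ and on $\mathbf n$, and $Z\circ\psi$ denotes the field $Z(\br,\psi(\br))$. Let $E_{\min}$ be the infimum of $E$ over all textures.

Ground states of large samples are included in this setting. Minimize the integral of (4) in a cube with free boundary, and view the minimizer from a uniformly chosen point. Restricting any texture to the cube shows that the mean energy density of the minimizer is at most $E_{\min}$. As the cube grows, the gradient bound gives limit points, and by lower semicontinuity they are textures with $E=E_{\min}$.

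We call a texture \emph{low-lying} if $E-E_{\min}\le A_0K^2\Lambda^2$, with $A_0$ any fixed number. This covers every metastable state whose excess energy is of the Imry--Ma order $\xi^{-2}$.

We write $\|f\|_t=\av{|f|^t}^{1/t}$ and $\|f\|=\|f\|_2$. Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, do not depend on $K$, $a$, $n_c$, $p$ or the texture. They may depend on $\Omega$ and $A_0$.

\medskip\noindent\emph{Linear response.}
Fix $\phi\in M$. Let $\Pi$ be the projection on the tangent space at $\phi$, and let $\partial$ be the gradient along $M$. A small tangent deviation $\chi$ from $\phi$ obeys
$$
\cA\chi=-\tfrac12\partial V,\qquad \cA=\Pi L\Pi,\qquad q^2\le\cA(\bq,\phi)\le3q^2.\eqno(5)
$$
For a rotation vector $\vec\theta$, with $z$ along $\bl(\phi)$, the gradient energy is $q^2(|\vec\theta_\perp|^2+2|\theta_z|^2)+2|q_z\vec\theta_\perp-\bq_\perp\theta_z|^2$. Eliminate $\theta_z$. The components of $\delta\bl$ along $\bq_\perp$ and across it are then the corresponding components of $(\eta_{xz},\eta_{yz})$ multiplied by $f_-/q^2$ and $f_+/q^2$, where \cite{SF}
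$$
f_-=\frac1{1+2\mu^2},\qquad f_+=\frac{2-\mu^2}{2+\mu^2},\qquad\mu=\hat\bq\cdot\bl.\eqno(6)
$$

Let $\vartheta$ be a smooth cutoff, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. The wave numbers $i,j,k$ will run through $K,2K,4K,\dots$, and
$$
g_k=(K/k)^{1/2}.
$$
Let $V_k$ be the part of $V$ selected by the multiplier $\vartheta(q/k)-\vartheta(2q/k)$. Its spectrum lies in $k/2\le q\le2k$, and only $O(\Lambda)$ of the $V_k$ are nonzero. The rest, $V-\sum V_k$, has $q\le K$ and contributes $O(K^2)$ to the energy of any texture. Let $\chi_k(\br,\phi)$ be the stationary solution of (5) with $V_k$ in place of $V$, and let $\chi=\sum\chi_k$. The deviation of a texture from the local linear response is
$$
W=\nabla\psi-(\nabla\chi)\circ\psi ,
$$
where $\chi$ is differentiated at fixed $\phi$.

\begin{theorem}
Every texture satisfies
$$
c\|W\|^2-CK^2\Lambda^2\le E-E_{\min}\le C\|W\|^2+CK^2\Lambda^2.\eqno(7)
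$$
\end{theorem}

For $a\ll\xi$, each of the two terms of $W$ has a mean square of order $K/a$. Thus (7) says that in low-lying textures they cancel almost completely. The proof takes five steps.

\medskip\noindent\emph{Step 1. Local functions of the disorder.}
Let $Z(\phi)$ be a smooth function on $M$, or on $M\times M$, that is determined by $\eta^0$. We write $Z(\br,\phi)$ for its translate, $|Z|_\alpha$ for its $C^\alpha$ norm in $\phi$, and $\bar Z(\phi)$ for its mean at fixed $\phi$. Let $Z^{[\rho]}$ be its conditional mean given $\eta^0$ in the ball $r\le\rho$. We say that $Z\in\cO(s,k)$, or that $Z$ has size $s$ and range $1/k$, if for all $\alpha,t,A$
$$
\big\||Z|_\alpha\big\|_t\lesssim s,\qquad\big\||Z-Z^{[\rho]}|_\alpha\big\|_t\lesssim s(1+k\rho)^{-A}.
$$
By the Sobolev inequality on $M$, it suffices to check these bounds for each derivative at fixed $\phi$. By H\"older's inequality, a product of elements of $\cO(s,k)$ and $\cO(s',k')$ lies in $\cO(ss',\min(k,k'))$. Since the norms contain a supremum over $\phi$, we may substitute $\phi=\psi(\br)$ however $\psi$ depends on $\eta^0$.

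A \emph{kernel of scale} $k$ is a function bounded by $C_Ak^3(1+kr)^{-A}$ for every $A$. A displacement $\br$ that accompanies the scale $k$ will always be of order $1/k$ or be integrated against such a kernel. Powers of $1+kr$ are therefore omitted from the bounds.

If $T$ is a kernel of scale $k\lesssim1/a$, then $\int T\eta^0$ has variance $\lesssim Kk^3=(k^2g_k)^2$. For the cylinders $t_0^2\asymp K/n_c\le Ka^3$, so the cumulant of order $d\ge2$ is at most $(Ck^2g_k)^d(ka)^{3(d-2)/2}$. In both models, therefore, all exponential moments of $\int T\eta^0/(k^2g_k)$ are bounded. It follows that
$$
V_k\in\cO(k^2g_k,k),\qquad\nabla^d\chi_k\in\cO(k^dg_k,k).\eqno(8)
$$
For $r\sim1/k$ the increments $\delta\chi_j(\br,\phi)=\chi_j(\br,\phi)-\chi_j(0,\phi)$ satisfy
$$
\delta\chi_j\in\cO(b_j,\min(j,k)),\qquad b_j=g_j\min(1,j/k),\qquad\sum_jb_j\lesssim g_k.\eqno(9)
$$

Let $S_k$ be the kernel with Fourier transform $\vartheta(16q/k)$. Its spectrum lies in $q\le k/8$, and $S_{k/2}*S_k=S_{k/2}$. Smoothing reduces the size of a centered function:
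$$
Z\in\cO(s,k),\quad\bar Z=0,\quad i\le k\quad\Longrightarrow\quad S_i*Z\in\cO\big(s(i/k)^{3/2},i\big).\eqno(10)
$$
To prove this, write $Z=\sum U_\rho$ over $\rho=1/k,2/k,4/k,\dots$, where $U_{1/k}=Z^{[1/k]}$ and the other terms are $U_\rho=Z^{[\rho]}-Z^{[\rho/2]}$. Each $U_\rho$ is centered and has size $s(k\rho)^{-A}$. Divide space into cubes of side $2\rho$. They fall into eight classes, and within a class the restrictions of $U_\rho$ are independent. For independent centered variables and $t\ge2$, the Marcinkiewicz--Zygmund inequality gives $\|\sum x_n\|_t^2\lesssim\sum\|x_n\|_t^2$. Hence
$$
\Big\|\int fU_\rho\Big\|_t\lesssim\rho^{3/2}\|f\|_{L^2}\|U_\rho\|_t .
$$
Taking $f=S_i$ and summing over $\rho$ gives the size in (10). Dependence on the disorder outside a ball of radius $\rho_0$ comes only from the part of $S_i$ with $r>\rho_0/2$ and from the terms with $\rho>\rho_0/2$. The same inequality, applied to these, gives the range.

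\medskip\noindent\emph{Step 2. Decomposition of a texture.}
Define
$$
[Z]_k(\br)=\int S_k(\br-\br')\,Z(\br,\psi(\br'))\,d^3r',\qquad X_k=[\chi_k]_k,\qquad Y_k=[L\chi_k]_k.
$$
Expanding in harmonics on $M$ shows that $X_k$ and $Y_k$ are sums of products of a field with $k/2\le q\le2k$ and a field with $q\le k/8$. Their spectra therefore lie in $3k/8\le q\le17k/8$. Put
$$
X=\sum X_k,\quad Y=\sum Y_k,\quad u=\psi-X,\quad N=\|\nabla u\|,\quad B=N+K\Lambda .
$$
By (8), $\|X_k\|_t+k^{-1}\|\nabla X_k\|_t\lesssim g_k$, so $N$ is finite. For increments between $0$ and $\br$ we get $\|\delta X\|_t\lesssim(Kr)^{1/2}$ and $\|\delta u\|\le Nr$. Since $\psi$ is bounded, $|\delta\psi|\le|\delta X|+\min(|\delta u|,C)$. For $r\sim1/k$ this gives
$$
\|\delta\psi\|\lesssim g_k+\frac Nk,\qquad\|\delta\psi\|_{8/3}\lesssim\omega_k\equiv g_k+\Big(\frac Nk\Big)^{3/4},\qquad\|\delta\psi\|_4^2\lesssim\frac Bk.\eqno(11)
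$$

Let $Z\in\cO(s,k)$. H\"older's inequality with exponents $8$ and $8/3$ gives $\|[Z]_k-Z\circ\psi\|\lesssim s\omega_k$. In the same way, the bracket has norm $\lesssim s\omega_k$ if $S_k$ is replaced by a kernel of scale $k$ with zero integral. Derivatives of $S_k$ have zero integral, so
$$
\|X_k-\chi_k\circ\psi\|+\frac1k\|\nabla X_k-(\nabla\chi_k)\circ\psi\|+\frac1{k^2}\|LX_k-Y_k\|\lesssim g_k\omega_k.\eqno(12)
$$
We shall repeatedly use the sum
$$
\sum_kkg_k\omega_k\lesssim K\Lambda+K^{1/4}N^{3/4}\lesssim B.\eqno(13)
$$
By (12) and (13), $\big|\|W\|-N\big|\lesssim K\Lambda+K^{1/4}N^{3/4}$. Young's inequality then gives
$$
B\asymp\|W\|+K\Lambda.\eqno(14)
$$

Next we compare the increments of the texture with those of the linear response:
$$
R(\br)\equiv\psi(\br)-\psi(0)-\delta\chi(\br,\psi(0)),\qquad\|R(\br)\|\lesssim Br.\eqno(15)
$$
To prove this, write $R=\delta u+\sum_k\{\delta X_k-\delta\chi_k(\br,\psi(0))\}$. For $kr\le1$, integrate the gradient along the segment from $0$ to $\br$. By (11) and (12) the $k$-th term has norm $\lesssim rkg_k\omega_k$, and (13) applies. For $kr>1$, the same two estimates bound the $k$-th term by $g_k\{(Kr)^{1/2}+(Nr)^{3/4}\}$. These $g_k$ sum to $\lesssim\min(1,(Kr)^{1/2})$. Their total contribution is thus $\lesssim Kr+(Kr)^{1/4}(Nr)^{3/4}\lesssim Br$, which proves (15).

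All moments of $R$ are bounded, because $\sum g_k\lesssim1$. For $Z$ of size $s$ and $r\sim1/k$, H\"older's inequality with exponents $8$ and $8/7$ therefore gives
$$
\av{|Z|_\alpha(|R|^2+|R|^3)}\lesssim s(B/k)^{7/4}.\eqno(16)
$$
Also $|\delta\psi|^2\lesssim|\delta X|^2+|\delta u|$. Taylor's formula on $M$, together with (15), yields
$$
\av{Z(\psi(\br))-Z(\psi(0))}=\av{\partial Z(\psi(0))\cdot\delta\chi(\br,\psi(0))}+O(sB/k).\eqno(17)
$$

\medskip\noindent\emph{Step 3. Averaging at fixed orientation.}
The texture is correlated with the disorder, so $\av{Z\circ\psi}$ differs from $\av{\bar Z\circ\psi}$. We need three estimates of the difference for $Z\in\cO(s,k)$.

Put $Z_{2k}=Z-\bar Z$, and $Z_i=S_i*Z_{2i}=S_i*(Z-\bar Z)$ for $K\le i\le k$. By (10), $Z_{2i}\in\cO(s_i,i)$ with $s_i=s(i/k)^{3/2}$. Translation invariance gives $\av{Z_i\circ\psi}=\int S_i(\br)\av{Z_{2i}(0,\psi(\br))}d^3r$. Summing the differences, we obtain
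$$
\av{(Z-\bar Z)\circ\psi}=\av{Z_K\circ\psi}-\sum_{i\le k}\int S_i(\br)\av{Z_{2i}(0,\psi(\br))-Z_{2i}(0,\psi(0))}\,d^3r.\eqno(18)
$$
The first term is $O(sg_k^3)$. By (11), the $i$-th term is $O(s_i(g_i+N/i))$. The sum is dominated by $i=k$, so
$$
\av{Z\circ\psi}=\av{\bar Z\circ\psi}+O\big(s(g_k+N/k)\big).\eqno(19)
$$

Now let $Z\in\cO(s,k)$ be a linear ($d=1$) or bilinear ($d=2$) form. Let $P(\phi)$ be its value on $d$ copies of $\delta\chi(\br,\phi)$, with $r\sim1/k$. Split each $\delta\chi$ as in (9) and apply (19) to each product. Put $e_j=g_{j'}+N/j'$ with $j'=\min(j,k)$. The error is $\lesssim s\sum b_je_j$ for $d=1$, and $\lesssim s\sum b_ib_j(e_i+e_j)$ for $d=2$. In $\sum b_je_j$, the terms with $j\ge k$ give $\lesssim g_k(g_k+N/k)$, and each term with $j<k$ equals $(K+g_jN)/k$. Hence $\sum b_je_j\lesssim B/k$, and
$$
\av{P(\psi(0))}=\av{\bar P(\psi(0))}+O(sg_k^{d-1}B/k).\eqno(20)
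$$

Finally, return to (18). Apply (17), and then (20) with $d=1$, to each term at its own scale $i$. Since $\sum s_iB/i\lesssim sB/k$,
$$
\av{Z\circ\psi}=\av{(\bar Z+Z^\sharp)\circ\psi}+O(sB/k),\eqno(21)
$$
where
$$
Z^\sharp(\phi)=-\sum_{i\le k}\int S_i(\br)\,\overline{\partial Z_{2i}(0,\phi)\cdot\delta\chi(\br,\phi)}\,d^3r.
$$
The function $Z^\sharp$ is not random and does not depend on the texture.

\medskip\noindent\emph{Step 4. The energy.}
Introduce
$$
H_k(\br;\phi,\phi')=V_k(\br,\phi')+2\phi'\cdot L\chi_k(\br,\phi)\in\cO(k^2g_k,k).
$$
By (5), its gradient in $\phi'$ vanishes at $\phi'=\phi$. Also $S_k*H_k=0$, because the spectra are disjoint. By translation invariance,
$$
I_k\equiv\int S_k(\br)\av{H_k(\br;\psi(0),\psi(\br))-H_k(\br;\psi(0),\psi(0))}\,d^3r=\av{V_k\circ\psi}+2\av{\psi\cdot Y_k}.
$$
Substituting $\psi=u+X$ in the energy gives
$$
E=\av{u\cdot Lu}+2\av{u\cdot(LX-Y)}+\av{X\cdot(LX-2Y)}+\sum_kI_k+O(K^2).\eqno(22)
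$$
The first term lies between $N^2$ and $3N^2$. We estimate the next three.

The spectrum of $LX_k-Y_k$ lies in $q\ge3k/8$. By (12) and (13), the second term of (22) is therefore
$$
\lesssim\sum_k(N/k)\,k^2g_k\omega_k\lesssim K\Lambda B+K^{1/4}B^{7/4}.
$$

In the third term, only pairs $X_k$ and $LX_{k'}-2Y_{k'}$ with $1/4\le k/k'\le4$ contribute. Each pair gives a finite sum of expressions
$$
\iint T(\br)T'(\br')\av{Z(0;\psi(\br),\psi(\br'))}\,d^3r\,d^3r'.\eqno(23)
$$
Here $T,T'$ are kernels of scale $k$, and $Z\in\cO(Kk,k)$ is quadratic in the disorder. Expand both arguments about $\psi(0)$ as in (17). Apply (21) to the zeroth-order term and (20) to the first-order terms. The result is the mean of a nonrandom function of $\psi(0)$, with an error $O(Kk\cdot B/k)=O(KB)$.

In $I_k$ the Taylor expansion starts at second order. Let $H_k''$ be the Hessian in $\phi'$ at $\phi'=\phi$, composed with $\Pi$. Since $\delta\psi=\delta\chi+R$, the difference under the average equals
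$$
\tfrac12H_k''[\delta\chi,\delta\chi]+O\big(|H_k|_3(|\delta\chi||R|+|\delta\chi|^3+|R|^2+|R|^3)\big).
$$
By (9), (15) and (16), the mean of the remainder is
$$
\lesssim k^2g_k\big\{g_kB/k+g_k^3+(B/k)^{7/4}\big\}\lesssim KB+K^{1/2}k^{-1/4}B^{7/4}.
$$
By (20) with $d=2$, the main term is again the mean of a nonrandom function of $\psi(0)$, with an error $O(KB)$.

Summing over the $O(\Lambda)$ scales, we arrive at
$$
E=\av{u\cdot Lu}+\av{F\circ\psi}+O\big(K\Lambda B+K^{1/4}B^{7/4}\big).\eqno(24)
$$
The function $F(\phi)$ is built from second and third moments of the disorder and does not depend on the texture. Its construction commutes with a simultaneous rotation of space, of $\eta^0$ and of $\phi$. The law of $\eta^0$ is isotropic, and rotations act transitively on $M$. Hence $F$ is a constant $F^0$. This is how the large short-distance terms drop out.

By Young's inequality, the error in (24) is at most $\frac12N^2+CK^2\Lambda^2$. Together with (14), this proves (7) with $F^0$ in place of $E_{\min}$.

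\medskip\noindent\emph{Step 5. A trial texture.}
It remains to find one texture with $\|W\|\lesssim K\Lambda$, for then $E_{\min}=F^0+O(K^2\Lambda^2)$.

Fix $\phi_0\in M$. At each point $\br$, start from $\phi_0$ and follow the flow $d\phi/d\tau=\chi_k(\br,\phi)$ for unit time, first with $k=K$, then with $k=2K$, and so on. Let $\phi_{k,\tau}$ be the position during the stage $k$, and let $\psi(\br)$ be the end point. Then $|\phi_{k,\tau}-\psi|\le\sum_{j\ge k}|\chi_j|_0$, so $\|\phi_{k,\tau}-\psi\|_t\lesssim g_k$. Differentiation in $\br$ gives
$$
\frac{d}{d\tau}\nabla\phi=(\nabla\chi_k)(\br,\phi)+\partial\chi_k(\br,\phi)\cdot\nabla\phi.\eqno(25)
$$
By Gronwall's inequality,
$$
|\nabla\phi_{k,\tau}|\le\exp\Big(C\sum_j|\chi_j|_1\Big)\sum_{j\le k}|\nabla\chi_j|_0 .
$$
The exponential has bounded moments. Indeed, the Sobolev inequality bounds $|\chi_j|_1$ by integrals over $M$ of absolute values of linear functionals of $\eta^0$. Since $\sum g_j\lesssim1$, Jensen's inequality reduces the claim to the exponential moments of Step 1. Thus $\|\nabla\phi_{k,\tau}\|_t\lesssim kg_k$.

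Now integrate (25) over all stages. In the first term, replacing $\phi_{k,\tau}$ by $\psi$ costs $\lesssim kg_k\cdot g_k=K$ per stage in norm. The second term has the same bound. Hence $\|W\|\lesssim K\Lambda$, and Theorem 1 is proved.

\medskip\noindent\emph{The correlation function.}
For a given reference direction $\bl$, the linear theory predicts
$$
G(\br,\bl)=2K\int(1-\cos\bq\cdot\br)\,\frac{f_+^2+f_-^2}{q^4}\,\frac{d^3q}{(2\pi)^3}\asymp\frac r\xi .
$$

\begin{theorem}
In every low-lying texture, for $a\le r\le1/(K\Lambda^2)$,
$$
\av{(\bl(\br)-\bl(0))^2}=\av{G(\br,\bl(0))}\left[1+O\Big(\Lambda\sqrt{r/\xi}+\frac ar\Big)\right].\eqno(26)
$$
\end{theorem}

\noindent\emph{Proof.} By (7) and (14), $B\lesssim K\Lambda$. Let $\bl'$ be the differential of $\bl(\phi)$. Then
$$
\delta\bl=\bl'(\psi(0))\,\delta\chi(\br,\psi(0))+O(|R|+|\delta\psi|^2).
$$
The main term has norm $\lesssim(Kr)^{1/2}$. By (11) and (15), the remainder has norm $\lesssim\Lambda Kr$. Square this relation and apply (20) with $d=2$, $s=1$ and $k\asymp1/r$. Up to $O(\Lambda(Kr)^{3/2})$, we obtain the mean of $\overline{|\bl'\delta\chi|^2}$ taken at $\psi(0)$.

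By (6), this function is $G$ with the extra factor $(1-\vartheta(2q/K))^2\Omega(aq)^2$ under the integral. Removing the first factor costs $O(K^2r^2)$, and removing the second costs $O(Ka)$. This proves (26).\hfill$\square$

\medskip
After averaging over the directions of $\br$, $G$ no longer depends on $\bl$. We then obtain (2), with
$$
c_0=\frac12\int_0^1(f_+^2+f_-^2)\,d\mu=\frac54+\frac{\arctan\sqrt2}{4\sqrt2}-\sqrt2\arctan\frac1{\sqrt2}\approx0.55 .
$$
In particular, no low-lying texture loses its orientation over distances $r\ll\xi/\Lambda^2$.

\section{}
We now add a uniaxial global anisotropy with principal values $\kappa,\kappa,-2\kappa$, the last along $\bw$. As in Refs.~\cite{F,SF}, the statistics of $\eta$ remain isotropic. Up to a constant, the energy acquires the term $p^2\av{|\nu|^2}$, where $p^2=3|\kappa|$ and
$$
\nu=\bl_\perp\equiv\bl-l_w\bw\quad\text{(compression, $\kappa<0$)},\qquad\nu=l_w\quad\text{(stretching, $\kappa>0$)}.
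$$
The quantities $E$ and $E_{\min}$ now include this term. For $p\le K$ it is $O(K^2)$, and Theorems 1 and 2 hold unchanged. We therefore assume
$$
D\equiv K/p\le1.
$$

Let $M_0$ be the set where $\nu=0$. The distance from $\phi$ to $M_0$ is comparable with $|\nu(\phi)|$. For $|\nu|\le1/2$ the differential $\nu'$ has full rank, so $\Gamma=\nu'\cA^{-1}\nu'^T\asymp q^{-2}$ is positive definite. Let $\zeta$ be a smooth function of $|\nu|^2$, equal to 1 for $|\nu|\le1/4$ and to 0 for $|\nu|\ge1/2$. Denote the response of Section 2 by $\chi_k^0$, and put
$$
\sigma_k=\zeta\,(1+p^2\Gamma)^{-1}\nu'\chi_k^0,\qquad\chi_k=\chi_k^0-p^2\cA^{-1}\nu'^T\sigma_k,\qquad\sigma=\sum\sigma_k .
$$
For every $\phi$,
$$
\cA\chi_k+p^2\nu'^T\sigma_k=-\tfrac12\partial V_k.\eqno(27)
$$
Where $\zeta=1$ we also have $\nu'\chi_k=\sigma_k$. On $M_0$, therefore, (27) is the linearized equation of equilibrium and $\sigma$ is the linear response of $\nu$. Let $W$ be defined with the new $\chi$.

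\begin{theorem}
For either sign of $\kappa$, every texture satisfies
$$
cJ-CK^2\Lambda^2\le E-E_{\min}\le CJ+CK^2\Lambda^2,\qquad J=\|W\|^2+p^2\|\nu-\sigma\circ\psi\|^2.\eqno(28)
$$
\end{theorem}

\noindent\emph{Proof.} For $q\asymp k$, the multiplier $(1+p^2\Gamma)^{-1}$ and its derivatives in $\phi$ and in $\bq/k$ are $O(k^2/(k^2+p^2))$. Hence
$$
\sigma_k\in\cO(h_k,k),\quad h_k=\frac{g_kk^2}{k^2+p^2},\qquad\chi_k-\chi_k^0\in\cO\Big(\frac{g_kp^2}{k^2+p^2},k\Big).\eqno(29)
$$
The sums $\sum h_k$, $\sum h_kg_k$, $\sum h_k(p/k)^{3/4}$ and $\sum h_kp/k$ are $\lesssim D^{1/2}$, $D$, $D^{1/2}$ and $D^{1/2}$ respectively. By (29) the bounds (8) still hold, and so do Steps 1--3.

Put $\Theta=\sum[\sigma_k]_k$ and $N'=p\|\nu-\Theta\|$, and enlarge $B$ to $N+N'+K\Lambda$. As in (12),
$$
p\|\Theta-\sigma\circ\psi\|\lesssim p\sum h_k\omega_k\lesssim K+K^{1/4}N^{3/4}.
$$
So (14) becomes $B\asymp J^{1/2}+K\Lambda$.

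In Step 4, add $2p^2\nu(\phi')\cdot\sigma_k(\br,\phi)$ to $H_k$. Its size is unchanged, and by (27) its gradient still vanishes at $\phi'=\phi$. The right side of (22) acquires
$$
p^2\av{|\nu|^2}-2p^2\av{\nu\cdot\Theta}=N'^2-p^2\av{|\Theta|^2}.
$$
The last term is a sum of expressions (23), of sizes $p^2h_k^2\lesssim Kk\,p^2/(k^2+p^2)$. Thus (24) holds with $N'^2$ added on the right. The function $F$, however, is no longer constant.

We compare $F$ term by term with the constant $F^0$. By (29), the second-moment terms at the scale $k$ change by $O(Kk\,p^2/(k^2+p^2))$. These changes sum to $O(Kp)$.

The third-moment terms at the scale $k$ have size $k^2g_k^3$. For $r\sim1/k$, (29) shows that $\delta\chi-\delta\chi^0$ has size
$$
\sum_jg_j\,\frac jk\,\frac{p^2}{j^2+p^2}\lesssim g_k(p/k)^{1/2}.
$$
The other factors also change by a relative amount $\lesssim(p/k)^{1/2}$. Each such term therefore changes by $O(k^2g_k^3(p/k)^{1/2})=O(K^{3/2}p^{1/2})$. The same bound holds for $Z^\sharp$, whose $i$-th term changes by $\lesssim Kk(i/k)^{3/2}g_i(p/i)^{1/2}=K^{3/2}p^{1/2}(i/k)^{1/2}$. All these bounds include derivatives in $\phi$, so
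$$
|F-F^0|_2\lesssim Kp+\Lambda K^{3/2}p^{1/2}.
$$

The construction of $F$ commutes with rotations of $\mathbf m,\mathbf n$ about $\bl$, and with the rotations of space that map $\bw$ to $\pm\bw$. So $F$ is a smooth function on $M$ that depends only on $l_w^2$. It takes a constant value $F^p$ on $M_0$, and its gradient vanishes there. Hence $|F-F^p|\lesssim|F-F^0|_2\,|\nu|^2$. Since $\|\Theta\|^2\lesssim D$ and $|\nu|\le1$, we have $\av{|\nu|^2}\lesssim D+\min(1,N'^2/p^2)$. Therefore
$$
|\av{F\circ\psi}-F^p|\lesssim Kp\Big(D+\frac{N'}p\Big)+\Lambda K^{3/2}p^{1/2}\Big(D+\sqrt{\frac{N'}p}\Big)\lesssim K\Lambda B.
$$
This is absorbed in the error of (24), and (28) follows with $F^p$ in place of $E_{\min}$.

Finally, take the trial texture of Step 5 with $\phi_0\in M_0$. As before, $\|W\|\lesssim K\Lambda$. Let $\Xi=\sum|\sigma_k|_0$, so that $\|\Xi\|_t\lesssim D^{1/2}$. As long as $|\nu|\le1/4$, the flow obeys $d\nu/d\tau=\sigma_k$. If $\Xi<1/4$, it therefore never leaves this region, and
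$$
\nu(\psi)-\sigma(\br,\psi)=\sum_k\int_0^1\{\sigma_k(\br,\phi_{k,\tau})-\sigma_k(\br,\psi)\}\,d\tau .
$$
The right side has norm $\lesssim\sum h_kg_k\lesssim D$. If $\Xi\ge1/4$, then $|\nu-\sigma\circ\psi|\le1+\Xi\le20\Xi^2$, which also has norm $\lesssim D$. So $J\lesssim K^2\Lambda^2$ for this texture, and $E_{\min}=F^p+O(K^2\Lambda^2)$.\hfill$\square$

\begin{theorem}
In every low-lying texture
$$
\av{|\nu|^2}\lesssim D+\Lambda^2D^2.\eqno(30)
$$
If $\Lambda^2D\le1$ and $pa\le1$, then (3) holds for compression, and for stretching
$$
\av{l_w^2}=\frac{c_2}{p\xi}\left[1+O\Big(\frac\Lambda{\sqrt{p\xi}}+pa\Big)\right].\eqno(31)
$$
The constants are
$$
c_1=\frac14\int_0^1(f_+^{3/2}+f_-^{3/2})\,d\mu\approx0.31,
$$
$$
c_2=\frac14\int_0^1d\mu\int_0^{2\pi}\frac{d\beta}{2\pi}\,\frac{f_-^2\cos^2\beta+f_+^2\sin^2\beta}{(f_-\cos^2\beta+f_+\sin^2\beta)^{1/2}}\approx0.15 .
$$
For compression, let $\vec\lambda(\br)$ be the linear response $\sigma$ about the uniform state $\bl=\bw$. Then
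$$
\|l_w\bl_\perp-\vec\lambda\|\lesssim\Lambda D.\eqno(32)
$$
\end{theorem}

\noindent\emph{Proof.} By (28), $\|\nu-\sigma\circ\psi\|\lesssim\Lambda D$ and $N\lesssim K\Lambda$. Since $\|\sigma\circ\psi\|\lesssim D^{1/2}$, we get (30). For $\Lambda^2D\le1$ we also get
$$
\av{|\nu|^2}=\av{|\sigma\circ\psi|^2}+O(\Lambda D^{3/2}).
$$
Apply (19) to each product $\sigma_j\cdot\sigma_k$. This replaces $|\sigma|^2$ by its mean $\Phi(\phi)$, with a total error
$$
\lesssim D^{1/2}\sum h_k(g_k+N/k)\lesssim D^{3/2}+\Lambda D^2 .
$$
The function $\Phi$ has the same symmetry as $F$, and $|\Phi|_2\lesssim D$. Replacing it by its value on $M_0$ therefore costs $O(D\av{|\nu|^2})=O(D^2)$.

On $M_0$, (6) and the definition of $\sigma$ give the spectral density of $\sigma$. Apart from the two cutoff factors, it is
$$
K\sum_\pm\frac{f_\pm^2}{(q^2+p^2f_\pm)^2}\qquad\text{or}\qquad K\,\frac{f_-^2\cos^2\beta+f_+^2\sin^2\beta}{[q^2+p^2(f_-\cos^2\beta+f_+\sin^2\beta)]^2}
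$$
for compression and stretching respectively. Here $\beta$ is the angle between $\bw$ and the projection of $\bq$ on the plane normal to $\bl$. Removing the cutoff factors costs $O(D^4+Ka)$. The integral $\int_0^\infty q^2dq/(q^2+x^2)^2=\pi/(4x)$ then gives (3) and (31).

For compression, $l_w\sigma(\br,\phi)=\vec\lambda(\br)$ on both components of $M_0$. Hence $|l_w\sigma(\br,\phi)-\vec\lambda(\br)|\lesssim|\sigma|_1|\nu(\phi)|$ for all $\phi$. From $|\nu|\le|\sigma|_0+\min(1,|\nu-\sigma\circ\psi|)$ we get $\|\nu\|_4\lesssim(\Lambda D)^{1/2}$. Therefore
$$
\|l_w\bl_\perp-\vec\lambda\|\lesssim\|\nu-\sigma\circ\psi\|+\big\||\sigma|_1\big\|_4\|\nu\|_4\lesssim\Lambda D,
$$
which is (32).\hfill$\square$

\medskip
Several consequences follow.

For $\Lambda^2\ll p\xi\ll\xi/a$, the NMR factor is $Q\simeq1-3c_1/(2p\xi)$ in compressed aerogel and $Q\simeq-\frac12+3c_2/(2p\xi)$ in stretched aerogel. The second formula needs no assumption about the distribution of $\bl$ within the plane.

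By (30), $Q$ is close to its saturated value as soon as $p\xi\gg\Lambda$. In the original units this means $|\kappa|\gg(\Lambda\xi_s/\xi)^2$. The estimate of the critical anisotropy in Refs.~\cite{V2,F} is thus a proved upper bound, up to the factor $\Lambda^2$.

The proof of Theorem 4 also shows that, for $\Lambda^2D\le1$, any two low-lying states at the same $p$ differ in $Q$ by $O(\Lambda D^{3/2})$. This bounds any jump of $Q$ in that range, and any hysteresis among such states.

Finally, (32) compares the true and the linear textures in the same realization of the disorder. For $\Lambda^2D\le1$, the two-point function of $l_w\bl_\perp$ therefore agrees with that of $\vec\lambda$ up to $O(\Lambda D^{3/2})$, uniformly at all distances.

The results have definite limits. The constants in the error terms have not been evaluated, so the statements are asymptotic and give no numerical error bar for a particular aerogel. I have not been able to remove the logarithms. Singular vortices and the dipole energy lie outside the model (4). The estimates control the axis of $\bl$ in compressed aerogel, but do not prove long-range order in the sign of $l_w$. The correlations of the glass at $r\gg\xi$ and its superfluid density are not determined here.

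\end{document}
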